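\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pdim}{pdim}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cX{{\mathcal X}}
\def\ff{{\mathfrak f}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\sfw{{\sf w}}
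\def\be{{\bf e}}

\begin{document}

\title{Splitting quantum polynomial rings over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a flat graded deformation of a polynomial ring, or of a graded Clifford algebra, on $d$ generators. We prove that there is a division ring $D$ and a graded embedding of $A$ in the polynomial ring $D[y_1,\ldots,y_d]$ under which $D[y_1,\ldots,y_d]=D\otimes A=A\otimes D$. In this sense every quantization of projective space is a form of ordinary projective space. We deduce that the Boij-S\"oderberg decomposition of Betti tables, the multiplicity conjecture, and Macaulay's bound hold over $A$. This applies to the quantization of every quadratic Poisson bracket, in every dimension. To construct $D$ we show that flat graded deformations of quadratic enveloping algebras embed in division rings; the twisted superpotential of $A$ then serves as a determinant.
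\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field and unadorned tensor products are taken over the base ring in use. Modules are graded left modules unless we say otherwise.

\subsection{}
An $m$-Koszul Artin-Schelter regular algebra is determined by one tensor, its twisted superpotential \cite{DV}, and Mori and Smith \cite{MS} showed how to read its automorphisms and homological determinant from that tensor. Such algebras are studied as substitutes for polynomial rings, so one wants to know how much of the module theory of a polynomial ring they retain. Among those of polynomial growth only the cubic algebras of dimension $3$ have $m>2$ \cite{Kab}, so we take $m=2$.

In dimension $3$ there are precise results on Hilbert series and resolutions (see \cite{DNV}), obtained from the geometry of cubic curves. In higher dimensions there is no classification, and the basic commutative tool, cutting by a general linear form, is missing. We restore that tool for a large class of algebras by allowing coefficients in a division ring.

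\subsubsection{}
A {\sf quantum polynomial ring} of dimension $d$ is a Koszul algebra $A$ with Hilbert series $(1-t)^{-d}$ such that $\Ext^i_A(k,A)$ is $k(d)$ for $i=d$ and zero otherwise. It is not assumed to be noetherian or a domain. Examples are the {\sf graded Clifford algebras}, by which we mean the quadratic duals of the finite dimensional commutative algebras $k[\xi_1,\ldots,\xi_d]/(Q_1,\ldots,Q_d)$, where the $Q_i$ are quadrics and $\operatorname{char}k\ne2$.

\subsubsection{}\label{sss.quant}
Let $A_\circ$ be a graded algebra over a field $\kappa$. A graded $k$-algebra $A$ is a {\sf quantization} of $A_\circ$ if there is a field $k'\supseteq k$, a discrete valuation ring $\cO\subseteq k'$ with residue field $\kappa$, and a graded $\cO$-algebra $\cA$ whose components are free of finite rank, such that
$$
\cA\otimes_\cO k'\cong A\otimes_k k'\qquad\text{and}\qquad \cA\otimes_\cO\kappa\cong A_\circ .
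$$
Mixed characteristic is allowed. Examples are listed in \S\ref{ss.examples}.

\subsubsection{}
Let $A$ be a quantum polynomial ring, $x_1,\ldots,x_d$ a basis for $A_1$, and $D$ a $k$-algebra. We say $A$ {\sf splits over} $D$ if there is an invertible matrix $s=(s_{aj})\in M_d(D)$ such that
$$
\iota(x_a)\;=\;\sum_{j=1}^d s_{aj}\,y_j
$$
defines a $k$-algebra homomorphism $\iota:A\to D[y_1,\ldots,y_d]$. The variables $y_j$ are central.

For instance, the Jordan plane, with relation $x_2x_1-x_1x_2=x_1^2$, splits over the division ring of the Weyl algebra $k\langle u,\partial\rangle$ by $x_1\mapsto uy_1$ and $x_2\mapsto u^2\partial\, y_1+y_2$.

\subsection{Notation}\label{ss.notn}
These symbols keep the same meaning in every section.
\begin{enumerate}
\item $A=TV/(R)$ is a quantum polynomial ring of dimension $d\ge2$.
\item $x_1,\ldots,x_d$ is a basis for $V$, and $\xi_1,\ldots,\xi_d$ is the dual basis.
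\item $E=A^!$ is the quadratic dual; thus $E_2^*=R$ and $\dim E_i=\binom di$.
\item $\sfw\in V^{\otimes d}$ is the twisted superpotential, a basis for $E_d^*$.
\item $S=k[y_1,\ldots,y_d]$ and $D[y]=D\otimes S$.
\item $H_M(t)$ is the Hilbert series of a module $M$, and $\beta(M)$ is its {\sf Betti table}, with entries $\beta_{pj}(M)=\dim\Tor_p(k,M)_j$.
\item $\cO$ is a discrete valuation ring with uniformizer $\hbar$ and residue field $\kappa$.
\end{enumerate}

\subsection{Results I}

\begin{theorem}\label{intro.main}
\textnormal{(Theorem \ref{thm.main})}
Let $A$ be a quantization of a polynomial ring, or of a graded Clifford algebra over a field of characteristic $\ne2,3$. Then $A$ splits over a division ring.
\end{theorem}

\begin{theorem}\label{intro.free}
\textnormal{(Propositions \ref{prop.free} and \ref{prop.noeth})}
If a quantum polynomial ring $A$ splits over a division ring $D$, then $D[y]$ is a free left and right $A$-module generated in degree zero, and $A$ is a noetherian Auslander regular domain.
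\end{theorem}

Since $A$ embeds in $D[y]$, the ring $D$ must be infinite dimensional over its center unless $A$ satisfies a polynomial identity.

We do not prove the conjecture, going back to \cite{AS}, that all quantum polynomial rings are noetherian domains. Theorem \ref{intro.free} shows that it would follow if they all split over division rings. For the algebras in Theorem \ref{intro.main} those ring-theoretic properties can also be lifted from the special fiber. What is new is the splitting, and what it says about modules.

\subsection{Results II}

\begin{theorem}\label{intro.BS}
\textnormal{(Theorems \ref{thm.BS} and \ref{thm.Mac}, Corollary \ref{cor.mult})}
Let $A$ be as in Theorem \ref{intro.main} and let $M\neq0$ be a finitely generated $A$-module.
\begin{enumerate}
\item $\beta(M)$ is a positive rational combination of pure tables. Hence a positive multiple of it is the Betti table of an $S$-module.
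\item If $M$ is Cohen-Macaulay and generated in degree zero, its multiplicity satisfies the Herzog-Huneke-Srinivasan bounds.
\item If $M=A/I$, its Hilbert function satisfies Macaulay's bound.
\end{enumerate}
\end{theorem}

For $A=S$, parts (1) and (2) are theorems of Eisenbud and Schreyer \cite{ES} and Boij and S\"oderberg \cite{BS}. When the special fiber is a polynomial ring, (3) can be proved by specializing $M$. That argument does not give (1), because Betti numbers can jump under specialization and the cone of Betti tables is not closed under cancellation. For example, when $d=2$, cancelling in $\beta(k\oplus S(-1))$ leaves $\beta_{00}=\beta_{11}=\beta_{22}=1$, which lies outside the cone.

\begin{theorem}
\textnormal{(Theorem \ref{thm.cliff})}
Let $k$ be algebraically closed of characteristic $\ne2,3$. Every graded Clifford algebra splits over a matrix algebra, and its Betti tables span the same cone as those of $S$.
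\end{theorem}

\subsection{Methods}

The entries of $s$ must satisfy certain quadratic relations. These define an algebra $P(A)$, the {\sf polarization} of $A$, which has exponential growth. When $A$ is a polynomial ring or a graded Clifford algebra, $P(A)$ is the enveloping algebra of an infinite dimensional Lie algebra or superalgebra. The next result therefore supplies $D$.

\begin{theorem}
\textnormal{(Theorem \ref{thm.embed})}
A flat graded deformation over $\cO$ of a quadratic enveloping algebra of a Lie algebra embeds in a division ring. The same holds for a Lie superalgebra with odd generators if its enveloping algebra has finite global dimension and $\operatorname{char}\kappa\ne2,3$.
\end{theorem}

Polarizing $\sfw$ gives a non-zero element of $P(A)$, and Cramer's rule then shows that $s$ is invertible over $D$.

\subsubsection{Earlier work}
The algebra $P(A)$ is one of Manin's universal algebras \cite{M}, and Lemma \ref{lem.cramer} adapts Cramer's rule for Manin matrices \cite{CFR}. Raedschelders and Van den Bergh \cite{RV} proved that the comodule category of Manin's Hopf algebra of $A$ depends only on $d$. This suggested comparing $A$ with $S$ after a change of coefficients, but it gives no finiteness property of the coefficient ring. Explicit relatives of our splittings are the $I$-structures that Tate and Van den Bergh \cite{TV} found on Sklyanin algebras. The proof of Theorem \ref{thm.embed} extends Cohn's embedding of enveloping algebras \cite{C}, using a filtration in the spirit of Kapranov's \cite{Kap}.

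To our recollection, commuting linear forms with coefficients in a division algebra also underlie a proof of the Eisenbud-Green-Harris conjecture announced in 2026. We have not been able to consult that work. We claim no priority for the device, or for what it says about undeformed complete intersections (Remark \ref{rem.EGH}).

\section{Preliminaries}

\subsection{Quantizations}

\begin{lemma}\label{lem.lift}
Let $\cA$ be as in \S\ref{sss.quant}, with $A_\circ$ a quantum polynomial ring. Then $\cA$ is a quadratic $\cO$-algebra and $A$ is a quantum polynomial ring.
\end{lemma}

\begin{proof}
By flatness and Nakayama's lemma, applied in each degree, the minimal resolution of $\kappa$ over $A_\circ$ lifts to a graded free resolution of $\cO$ over $\cA$. It is linear, so $\cA$ is quadratic and $A\otimes k'$ is Koszul. The $\cA$-dual of this resolution is, in each degree, a complex of finite free $\cO$-modules. Its reduction has cohomology $\kappa(d)$, in position $d$, so it has cohomology $\cO(d)$, in position $d$. Hence $A\otimes k'$, and with it $A$, is a quantum polynomial ring.
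\end{proof}

\subsection{}\label{ss.examples}
Theorem \ref{intro.main} applies to the following algebras.

\subsubsection{}
The graded quantization, over $\CC((\hbar))$, of any quadratic Poisson bracket on $\CC^d$ \cite{Dr,Ko}. Take $\cO=\CC[[\hbar]]$.

\subsubsection{}
A very general member of an algebraic family of quadratic algebras over an irreducible complex variety $X$, provided that it has Hilbert series $(1-t)^{-d}$ and that the member at some point $z$ is a polynomial ring or a graded Clifford algebra. Indeed, the family and $z$ are defined over a countable algebraically closed field $k_0$. A very general point embeds $k_0(X)$ in $\CC$, and when $\dim X>0$ we take for $\cO$ a discrete valuation ring of $k_0(X)$ centered at $z$. This covers very general Feigin-Odesskii algebras \cite{CKS} and very general members of Pym's six families \cite{Py}.

\subsubsection{}
Algebras with commutative reduction at some prime. An example is the algebra of quantum matrices at any $q\in\CC\setminus\{0,1\}$ for which $(q-1)^{-1}$ is not an algebraic integer: some discrete valuation of $\QQ(q)$ is positive on $q-1$.

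\subsubsection{}
Homogenized enveloping algebras of finite dimensional Lie algebras, and Ore extensions of a polynomial ring by a derivation of degree one. Take $k'=k(\hbar)$ and multiply the bracket, or the derivation, by $\hbar$. With the same $k'$, a graded Clifford algebra is a quantization of itself.

\subsection{Two theorems about domains}

\begin{theorem}[Cohn]\label{thm.cohn}
\textnormal{\cite{C,L}}
Let $\Lambda$ be a ring with an exhaustive and separated filtration indexed by $\ZZ$. If $\gr\Lambda$ is an Ore domain, then $\Lambda$ embeds in a division ring.
\end{theorem}

\begin{theorem}[Stafford-Zhang]\label{thm.SZ}
\textnormal{\cite{SZ}}
A noetherian connected graded PI algebra of finite global dimension is a domain.
\end{theorem}

\subsection{Betti tables}

For integers $\be=(e_0<\cdots<e_c)$ with $0\le c\le d$, the {\sf pure table} $\Pi(\be)$ has entry $\prod_{q\ne p}|e_q-e_p|^{-1}$ in position $(p,e_p)$ and zeros elsewhere. Its {\sf length} is $c$. Call a table {\sf elementary} if it has entry $1$ in two positions $(i,j)$ and $(i+1,j')$, where $i\in\ZZ$ and $j<j'$, and zeros elsewhere.

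For a table $\beta$ and a coherent sheaf $\cE$ on $\PP^{d-1}_k$, define a table $\langle\beta,\cE\rangle$ by
$$
\langle\beta,\cE\rangle_{ij}\;=\;\sum_q\beta_{i+q,\,j}\,\dim H^q\big(\cE(-j)\big).
$$
Part (2) below is the description of the facets of the Boij-S\"oderberg cone in \cite{ES}, in the form given to it by the duality theorem of \cite{EE}.

\begin{theorem}[Eisenbud-Schreyer, Eisenbud-Erman]\label{thm.ES}
\leavevmode
\begin{enumerate}
\item Every pure table has a positive multiple that is the Betti table of a finitely generated $S$-module.
\item Let $\beta=(\beta_{pj})$, $0\le p\le d$, be a finitely supported table of non-negative integers. Suppose that for every coherent sheaf $\cE$ the table $\langle\beta,\cE\rangle$ is a non-negative combination of elementary tables. Then $\beta$ is a non-negative rational combination of pure tables of length $d$.
\end{enumerate}
\end{theorem}

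\section{Split algebras}

In this section $A$ splits over $D$, and $B=D[y]$ is an $A$-bimodule through $\iota$.

\begin{proposition}\label{prop.free}
Suppose $D$ is simple artinian.
\begin{enumerate}
\item The multiplication maps $D\otimes A\to B$ and $A\otimes D\to B$ are bijective.
\item The functor $B\otimes_A-$ is exact, it takes minimal free resolutions to minimal free resolutions, and $(B\otimes_AM)_n\cong D\otimes M_n$ as left $D$-modules.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $y_j=\sum_a(s^{-1})_{ja}\,\iota(x_a)$, each $y_j$ lies in the left $D$-span $D\iota(A_1)$. If $B_n=D\iota(A_n)$, then
$$
B_{n+1}\;=\;\sum_jy_jB_n\;=\;\sum_jDy_j\,\iota(A_n)\;\subseteq\;D\iota(A_{n+1}).
$$
Thus $D\otimes A_n\to B_n$ is surjective for all $n$. Both sides are free left $D$-modules of rank $\binom{n+d-1}{d-1}$, so the map is bijective. Hence $B$ is a free right $A$-module and $B\otimes_AM\cong D\otimes M$. As $\iota$ preserves degrees, (2) follows.

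In particular $B\otimes_Ak=B/B_{\ge1}=D$. Therefore $\Ext^i_A(k,B)\cong\Ext^i_B(D,B)$, and by the Koszul complex on the $y_j$ this is $D(d)$ for $i=d$ and zero otherwise. The $A$-dual of the minimal resolution of ${}_Ak$ resolves $k_A(d)$, so
$$
\Ext_A^{d-i}(k,B)\;\cong\;\Tor_i^A(k,B)(d).
$$
Thus $\Tor_1^A(k,B)=0$ and $k\otimes_AB$ lives in degree zero. Since $B$ is bounded below, it is a free left $A$-module on a basis of $B_0=D$.
\end{proof}

\begin{proposition}\label{prop.noeth}
If $D$ is a division ring, then $A$ is a noetherian Auslander regular domain.
\end{proposition}

\begin{proof}
The ring $B$ has these properties. Since $A$ is a subring over which $B$ is free on both sides, $A$ is a noetherian domain. For every finitely generated module $M$, graded or not,
$$
\Ext^i_A(M,A)\otimes_AB\;\cong\;\Ext^i_B(B\otimes_AM,B),
$$
and similarly on the other side. So extension to $B$ preserves the grade of a module. If $N$ is a submodule of $\Ext^i_A(M,A)$, then $N\otimes_AB$ is a submodule of the right-hand side and so has grade at least $i$. Hence $N$ has grade at least $i$.
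\end{proof}

\section{Deformations of enveloping algebras}

This section is independent of regularity.

\begin{theorem}\label{thm.embed}
Let $\cX$ be a finite free $\cO$-module, let $\cN\subseteq\cX\otimes\cX$ be a submodule, and suppose every component of $\cP=T\cX/(\cN)$ is free over $\cO$. Assume one of the following.
\begin{enumerate}
\item[(a)] Modulo $\hbar$, the module $\cN$ lies in the span of the commutators $xx'-x'x$.
\item[(b)] Modulo $\hbar$, the module $\cN$ lies in the span of the anticommutators $xx'+x'x$, the algebra $\cP/\hbar\cP$ has finite global dimension, and $\operatorname{char}\kappa\ne2,3$.
\end{enumerate}
Then $\cP$ embeds in a division ring in which $\cO$ is central.
\end{theorem}

The $\hbar$-adic filtration does not suffice for Cohn's theorem, because $\cP/\hbar\cP$ is rarely an Ore domain. We will combine it with the Poincar\'e-Birkhoff-Witt (PBW) filtration.

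\subsection{}\label{ss.lie}
In case (a) we declare all elements even. In case (b) the parity of a homogeneous element is that of its degree. Brackets in an associative algebra are supercommutators.

Let $\ff=\bigoplus_{n\ge1}\ff_n$ be the free Lie algebra, in case (b) superalgebra, over $\cO$ on $\ff_1=\cX$. By hypothesis the reduction of $\cN$ is a subspace of $\ff_2\otimes\kappa$. Let $\fg$ be the quotient of $\ff\otimes\kappa$ by the ideal it generates. Then
$$
\cP/\hbar\cP\;=\;U(\fg).
$$
Let $\fg'$ be the graded vector space $\fg$ with the following bracket: it agrees with that of $\fg$ on pairs of odd elements, and all even elements are central. In case (a), $\fg'$ is abelian.

The next lemma is a case of a theorem of Aubry and Lemaire \cite{AL}.

\begin{lemma}\label{lem.AL}
Suppose $\operatorname{char}\kappa\ne2,3$. Let $\fm$ be a finite dimensional positively graded Lie superalgebra over $\kappa$ whose even part is central. If $[x,x]\ne0$ for every non-zero odd $x\in\fm\otimes\bar\kappa$, then $U(\fm)$ is a noetherian domain that is finite over its center.
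\end{lemma}

\begin{proof}
By PBW, $U(\fm)$ is finite over the central subalgebra $\Sym(\fm_{\rm ev})$. The groups $\Ext^*_{U(\fm)}(\kappa,\kappa)$ are computed by the Chevalley-Eilenberg complex $\Sym(\fm_{\rm odd}^*)\otimes\bigwedge(\fm_{\rm ev}^*)$. This is the Koszul complex on the components of the quadratic map $x\mapsto[x,x]$. These vanish simultaneously only at the origin, so its homology is finite dimensional. Hence $U(\fm)$ has finite global dimension, and Theorem \ref{thm.SZ} applies.
\end{proof}

\begin{lemma}\label{lem.ore}
In case \textnormal{(b)}, $[x,x]\neq0$ for every non-zero odd $x\in\fg\otimes\bar\kappa$. In both cases the polynomial ring $U(\fg')[h]$ is an Ore domain.
\end{lemma}

\begin{proof}
In case (a), $U(\fg')[h]$ is a commutative polynomial ring.

In case (b), suppose $x\ne0$ is odd and $[x,x]=0$. Replacing $x$ by its component of highest degree, we may assume it is homogeneous. By PBW, $U(\fg)\otimes\bar\kappa$ is free over its subalgebra $\bar\kappa[x]/(x^2)$. A free resolution of $\bar\kappa$ of finite length would restrict to one over $\bar\kappa[x]/(x^2)$, which is impossible. This proves the first claim.

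The odd elements of degree $\le n$ and the even elements of degree $\le2n$ span a subalgebra of $\fg'$ to which Lemma \ref{lem.AL} applies. So $U(\fg')[h]$ is an increasing union of noetherian domains, and hence an Ore domain.
\end{proof}

\subsection{The filtration}
Let $\fh_n$ be the image of $\ff_n$ in $\cP_n$. Set $\epsilon(n)=1$ if we are in case (b) and $n$ is odd, and $\epsilon(n)=2$ otherwise. For $p\in\ZZ$, let $F_p$ be the $\cO$-span of the elements
$$
\hbar^eu_1\cdots u_r,\qquad e,r\ge0,\quad u_i\in\fh_{n_i},\quad \epsilon(n_1)+\cdots+\epsilon(n_r)-4e\le p .
$$
This is an increasing exhaustive ring filtration of $\cP$ by graded submodules. Since $\hbar F_p\subseteq F_{p-4}$, the ring $\gr\cP$ is a $\kappa$-algebra.

The point of the next lemma is that its bound does not depend on $n$. The Lie relations of $\fg$ fail in $\cP$, but the error is always a sum of products of at most two Lie elements.

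\begin{lemma}\label{lem.error}
For every $n$, the kernel of $\ff_n\to\fg_n$ maps into $F_0$.
\end{lemma}

\begin{proof}
The kernel is spanned by $\hbar\ff_n$, which maps into $F_{-2}$, and by elements
\begin{equation}\label{eq.ad}
[z_1,[z_2,\ldots,[z_{n-2},r]\ldots]],
\end{equation}
where $z_i\in\cX$ and $r\in\ff_2$ has image zero in $\fg_2$. The image of $r$ in $\cP$ is $\hbar\rho$ for some $\rho\in\cP_2=\fh_1\fh_1$. By the Leibniz rule, bracketing with an element of $\cX$ sends $\fh_a\fh_b$ into $\fh_{a+1}\fh_b+\fh_a\fh_{b+1}$. So the image of (\ref{eq.ad}) lies in
$$
\hbar\sum_{a+b=n}\fh_a\fh_b\;\subseteq\;\hbar F_4\;\subseteq\;F_0 . \qedhere
$$
\end{proof}

\begin{proposition}\label{prop.gr}
The filtration $F$ is separated and $\gr\cP\cong U(\fg')[h]$.
\end{proposition}

\begin{proof}
As $F_0\subseteq F_{\epsilon(n)-1}$, Lemma \ref{lem.error} gives well-defined linear maps $\fg_n\to\gr_{\epsilon(n)}\cP$. If $u\in\fh_m$ and $v\in\fh_n$, then $[u,v]\in\fh_{m+n}$. We have $\epsilon(m+n)=\epsilon(m)+\epsilon(n)$ when $u$ and $v$ are both odd, and $\epsilon(m+n)<\epsilon(m)+\epsilon(n)$ otherwise. These linear maps therefore define a homomorphism
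$$
\theta:U(\fg')[h]\longrightarrow\gr\cP
$$
that sends $h$ to the class of $\hbar$ in $\gr_{-4}\cP$. It is surjective by the definition of $F$.

Choose an ordered homogeneous basis for $\fg$ and lift its members to the modules $\fh_n$. The ordered monomials in this basis, with no odd factor repeated, are a $\kappa$-basis for both $U(\fg)$ and $U(\fg')$. Since each $\cP_n$ is finite and free, the corresponding monomials $\mu$ in the lifts are an $\cO$-basis for $\cP$. Let $\epsilon(\mu)$ be the sum of $\epsilon$ over the degrees of the factors of $\mu$, and put
$$
G_p\;=\;\sum_{e\ge0,\ \epsilon(\mu)-4e\le p}\cO\,\hbar^e\mu\;\subseteq\;F_p .
$$
The surjectivity of $\theta$ says that $F_p=G_p+F_{p-1}$ for all $p$. Hence $F_p=G_p+F_{p'}$ for all $p'<p$.

Fix $p$ and $n$, and choose $e\ge0$ with $2n-4e<p$. Then
$$
F_{-4e}\cap\cP_n\;\subseteq\;\hbar^e\cP_n\;\subseteq\;G_p ,
$$
so $F_p\cap\cP_n=G_p\cap\cP_n$. Thus $F=G$. Because the $\mu$ are an $\cO$-basis, $G$ is separated, and the elements $\hbar^e\mu$ with $\epsilon(\mu)-4e=p$ give a $\kappa$-basis for $G_p/G_{p-1}$. So $\theta$ takes a basis to a basis.
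\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.embed}]
By Lemma \ref{lem.ore}, Proposition \ref{prop.gr}, and Theorem \ref{thm.cohn}, $\cP$ embeds in a division ring. The centralizer of $\cO$ in that ring is a division ring containing $\cP$.
\end{proof}

\section{Polarization}

\subsection{}
Let $Y$ be a free module over the base ring with basis $v_1,\ldots,v_d$, and let $\Gamma^2Y\subseteq Y\otimes Y$ be the module of symmetric tensors. The {\sf polarization} of $A$ is
$$
P(A)\;=\;\frac{T(V\otimes Y)}{(R\otimes\Gamma^2Y)} .
$$
Its generators are $s_{aj}=x_a\otimes v_j$. Its relations are
\begin{equation}\label{eq.pol}
\sum_{a,b}r_{ab}\,s_{aj}s_{bj}=0\qquad\text{and}\qquad\sum_{a,b}r_{ab}\,(s_{aj}s_{bl}+s_{al}s_{bj})=0
\end{equation}
for $\sum r_{ab}\,x_a\otimes x_b\in R$ and $j\ne l$. They are the coefficients of $y_j^2$ and $y_jy_l$ obtained by substituting $\sum_js_{aj}y_j$ for $x_a$ in the relations of $A$. So $A$ splits over $D$ exactly when some homomorphism $P(A)\to D$ makes $(s_{aj})$ invertible. The same definition applies to quadratic $\cO$-algebras, and it commutes with base change.

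\begin{lemma}\label{lem.hilb}
The algebra $P(A)$ is Koszul of global dimension $d$, and
$$
H_{P(A)}(t)^{-1}\;=\;\sum_{i=0}^d(-1)^i\binom di\binom{d+i-1}{i}t^i .
$$
\end{lemma}

\begin{proof}
The Segre product $\bigoplus_iE_i\otimes\Sym^i(Y^*)$ of two Koszul algebras is Koszul \cite[Ch.~3]{PP}. Its component of degree two is dual to $R\otimes\Gamma^2Y$, so its quadratic dual is $P(A)$. Its component of degree $i$ has dimension $\binom di\binom{d+i-1}{i}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem.lie}
If $A$ is a polynomial ring, the relations of $P(A)$ are linear combinations of commutators. If $A$ is a graded Clifford algebra, they are linear combinations of anticommutators.
\end{lemma}

\begin{proof}
In the first case they are $[s_{aj},s_{bj}]$ and $[s_{aj},s_{bl}]+[s_{al},s_{bj}]$. In the second case $E$ is commutative, so $R$ consists of symmetric tensors, and hence so does $R\otimes\Gamma^2Y$.
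\end{proof}

\subsection{The superpotential as a determinant}
Write $\sfw=\sum w_{a_1\ldots a_d}\,x_{a_1}\otimes\cdots\otimes x_{a_d}$ and define
\begin{equation}\label{eq.delta}
\delta\;=\;\sum w_{a_1\ldots a_d}\;s_{a_11}\,s_{a_22}\cdots s_{a_dd}\;\in\;P(A)_d .
\end{equation}

\begin{lemma}\label{lem.cramer}
If $\delta$ has non-zero image under a $k$-algebra homomorphism from $P(A)$ to a division ring $D$, then $A$ splits over $D$.
\end{lemma}

\begin{proof}
We use the same letters for elements of $P(A)$ and their images. Put
$$
\eta_j\;=\;\sum_a\xi_a\otimes s_{aj}\;\in\;E\otimes D .
$$
Because $E_2^*=R$, the relations (\ref{eq.pol}) say that $\eta_j^2=0$ and $\eta_j\eta_l=-\eta_l\eta_j$. Because $E_d^*=k\sfw$, we have $\eta_1\cdots\eta_d=\omega\otimes\delta$, where $\omega\in E_d$ is dual to $\sfw$.

Suppose $sc=0$ for a column $c\in D^d$. Then $\sum_l\eta_lc_l=0$. Multiplying on the left by $\prod_{l\ne j}\eta_l$ gives $\omega\otimes\delta c_j=0$, so $c_j=0$ for every $j$. A square matrix over a division ring with zero kernel is invertible.
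\end{proof}

\begin{theorem}\label{thm.main}
Let $A$ be a quantization of a polynomial ring, or of a graded Clifford algebra over a field of characteristic $\ne2,3$. Then $A$ splits over a division ring.
\end{theorem}

\begin{proof}
Let $\cO\subseteq k'$, $\cA$, and $A_\circ$ be as in \S\ref{sss.quant}, and let $K$ be the fraction field of $\cO$. We first split $\cA_K=\cA\otimes K$.

By Lemma \ref{lem.lift}, $\cA$ is quadratic and both of its fibers are quantum polynomial rings. Put $\cP=P(\cA)$. By Lemma \ref{lem.hilb}, $\cP_n\otimes K$ and $\cP_n\otimes\kappa$ have the same dimension, so $\cP_n$ is free. By Lemmas \ref{lem.hilb} and \ref{lem.lie}, $\cP$ satisfies (a) or (b) of Theorem \ref{thm.embed}. So $\cP$, and therefore $P(\cA_K)$, embeds in a division $K$-algebra $D$.

Choose the $x_a$ to be a basis for $\cA_1$, and scale the superpotential of $\cA_K$ so that its coefficients lie in $\cO$ and are not all divisible by $\hbar$. Then $\delta\in\cP$. By Lemma \ref{lem.lie}, $\cP/\hbar\cP$ maps onto the polynomial ring, or the exterior algebra, on the $s_{aj}$. The monomials in (\ref{eq.delta}) are linearly independent there, so $\delta\ne0$. By Lemma \ref{lem.cramer}, $\cA_K$ splits over $D$.

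Now let $K\subseteq L\subseteq k'$ with $L$ finitely generated over $K$. The valuation of $K$ extends to a discrete valuation of $L$, and the hypotheses on $A_\circ$ persist under extension of the residue field. So $\cA\otimes L$ splits over a division $L$-algebra $D_L$. Take an ultrafilter on the directed set of such fields $L$ that contains $\{L\mid L\supseteq L_0\}$ for every $L_0$. The ultraproduct of the $D_L$ is a division ring containing $k'$ in its center. The splitting matrices define an invertible matrix over it that satisfies (\ref{eq.pol}). Thus $A\otimes k'$ splits over a division ring, and so does $A$.
\end{proof}

\begin{remark}
Suppose $A$ splits over a division ring $D$ and is compatibly graded by $\ZZ^r$. The twist of $A$ by a $2$-cocycle $\sigma$ on $\ZZ^r$ embeds in $A\otimes k_\sigma[\ZZ^r]$, so it splits over the division ring of fractions of $D\otimes k_\sigma[\ZZ^r]$. The results of \S\ref{sec.betti} therefore also hold for such twists of the algebras in Theorem \ref{thm.main}.
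\end{remark}

\begin{question}
Does every quantum polynomial ring split over a division ring?
\end{question}

\section{Betti tables and Hilbert functions}\label{sec.betti}

In this section $A$ is any quantum polynomial ring that splits over a division ring $D$, and $B=D[y]$. Modules over $B$ can be tensored with sheaves on the commutative space $\PP^{d-1}_k$. This lets us run the argument of \cite{ES,EE}, counting dimensions over $D$.

\begin{proposition}\label{prop.fl}
If $M$ is a finite dimensional $A$-module, then $\beta(M)$ is a non-negative rational combination of pure tables of length $d$.
\end{proposition}

\begin{proof}
Write $\beta=\beta(M)$. By Proposition \ref{prop.free}, $N=B\otimes_AM$ has a minimal free resolution $L$ with $L_p=\bigoplus_jB(-j)^{\beta_{pj}}$. View $L$ as a complex of free $S$-modules, possibly of infinite rank, on which $D$ acts. Since $N$ is killed by a power of $S_{\ge1}$, the associated complex $\widetilde L$ on $\PP^{d-1}_k$ is a bounded exact complex of flat quasi-coherent sheaves. So $\widetilde L\otimes\cE$ is exact for every coherent sheaf $\cE$.

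Let $C$ be the total \v Cech complex of $\widetilde L\otimes\cE$ for the standard affine cover. It is an acyclic complex of left $D$-vector spaces. The summands of $L$ generated in degrees $\le j$ form a subcomplex, and these subcomplexes induce a finite filtration of $C$. By minimality the differential of $L$ vanishes on the graded pieces. Hence the $i$-th homology of $\gr_jC$ is
$$
\bigoplus_q\Big(D\otimes H^q\big(\cE(-j)\big)\Big)^{\beta_{i+q,j}},
$$
which has dimension $\langle\beta,\cE\rangle_{ij}$ over $D$.

These spaces form the first page of a spectral sequence that reaches zero after finitely many steps. Each of its differentials is a $D$-linear map from a position $(i+1,j')$ to a position $(i,j)$ with $j<j'$. So $\langle\beta,\cE\rangle$ is a sum of elementary tables, each counted with the rank of the corresponding differential. Now apply Theorem \ref{thm.ES}(2).
\end{proof}

The passage to arbitrary modules uses the truncation method of \cite{BS}.

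\begin{theorem}\label{thm.BS}
If $M\ne0$ is a finitely generated $A$-module, then $\beta(M)$ is a positive rational combination of pure tables. A positive multiple of $\beta(M)$ is the Betti table of a finitely generated $S$-module.
\end{theorem}

\begin{proof}
By Proposition \ref{prop.noeth}, $\beta(M)$ is finite; say it is supported in degrees $|j|\le J$. Let $n>J$ and $M'=M/M_{\ge n}$. Since $\Tor_p(k,M_{\ge n})_j=0$ for $j<n$, the tables $\beta(M)$ and $\beta(M')$ agree in degrees $j<n$. Also $M'$ is generated in degrees $\le J$.

By Proposition \ref{prop.fl}, $\beta(M')$ is a positive combination of tables $\Pi(e_0,\ldots,e_d)$. For each of them there is a $c\ge0$ such that $|e_p|\le J$ for $p\le c$ and $e_q\ge n$ for $q>c$. Up to a positive scalar, the part of that table in degrees $\le J$ is $\Pi(e_0,\ldots,e_c)$ with its $p$-th entry multiplied by
$$
\prod_{q>c}\frac{e_q}{e_q-e_p}\;=\;1+O(1/n).
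$$
The implied constant depends only on $J$ and $d$. Omitting these factors changes each entry of $\beta(M)$ by a factor $1+O(1/n)$, and produces an element of the cone spanned by the pure tables supported in degrees $|j|\le J$. That cone has finitely many rational generators, so it is closed. Letting $n\to\infty$ proves the first claim. The second follows from Theorem \ref{thm.ES}(1).
\end{proof}

Write $H_M(t)=f(t)/(1-t)^{d-c}$ with $f$ a Laurent polynomial and $f(1)\ne0$. Then $c$ is the {\sf codimension} of $M$ and $e(M)=f(1)$ is its {\sf multiplicity}. We call $M$ {\sf Cohen-Macaulay} if $\pdim M=c$.

\begin{corollary}\label{cor.mult}
Let $M\ne0$ be a finitely generated $A$-module.
\begin{enumerate}
\item If $\pdim M\le d-r$, then $(1-t)^rH_M(t)$ has non-negative coefficients.
\item Suppose $M$ is Cohen-Macaulay of codimension $c$ and generated in degree zero. Let $a_p$ and $b_p$ be the least and greatest $j$ with $\beta_{pj}(M)\ne0$. Then
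$$
\frac{a_1\cdots a_c}{c!}\;\le\;\frac{e(M)}{\beta_{00}(M)}\;\le\;\frac{b_1\cdots b_c}{c!}.
$$
\end{enumerate}
\end{corollary}

\begin{proof}
Since $H_A=H_S$, the Betti table determines the Hilbert series by the same formula over both rings. Both statements are unaffected by scaling the table, so by Theorem \ref{thm.BS} it suffices to know them for $S$-modules. There, after extending $k$, (1) follows by factoring out a regular sequence of linear forms. Part (2) is the multiplicity conjecture, proved in \cite{ES}.
\end{proof}

The next result involves no scaling. It uses the fact that $D$ is a division ring, and not merely a matrix ring.

\begin{theorem}\label{thm.Mac}
For every graded left ideal $I$ of $A$ there is a monomial ideal $J$ of $S$ such that $H_{A/I}=H_{S/J}$. In particular, the Hilbert function of $A/I$ satisfies Macaulay's bound.
\end{theorem}

\begin{proof}
Fix a monomial order. Since the $y_j$ are central, the leading monomials of the non-zero elements of the left ideal $BI$ span an ideal $J$ of $S$. Leading coefficients are invertible, so the monomials outside $J$ form a left $D$-basis for $B/BI$. By Proposition \ref{prop.free}, $\dim_D(B/BI)_n=\dim_k(A/I)_n$.
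\end{proof}

\section{Graded Clifford algebras}

For an undeformed Clifford algebra, $D$ can be taken finite over its center. This gives a converse to Theorem \ref{thm.BS}.

\begin{theorem}\label{thm.cliff}
Let $k$ be algebraically closed of characteristic $\ne2,3$, and let $A$ be a graded Clifford algebra. Then $A$ splits over $M_r(k)$ for some $r\ge1$. For every finitely generated $S$-module $N$, the table $r\beta(N)$ is the Betti table of an $A$-module. Consequently the Betti tables over $A$ and over $S$ span the same cone.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem.hilb} and \ref{lem.lie}, $P(A)=U(\fg)$ with $\fg$ as in case (b) of \S\ref{ss.lie}. By Lemmas \ref{lem.AL} and \ref{lem.ore}, its quotient $C=U(\fg/\fg_{\ge3})$ is a domain that is finite over its center. Since $C$ maps onto the exterior algebra on the $s_{aj}$, the image of $\delta$ in $C$ is not zero.

By Lemma \ref{lem.cramer}, $s$ is invertible over the division ring of fractions of $C$, and hence over $C[z^{-1}]$ for some non-zero central $z$. This algebra is finite over a finitely generated central subalgebra, so it has a quotient $M_r(k)$. Thus $A$ splits over $M_r(k)$.

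By Proposition \ref{prop.free}, $M_r(S)$ is a free left $A$-module generated in degree zero. So is its column $S^r$, which is an $(A,S)$-bimodule of rank $r$ on each side. The exact functor $S^r\otimes_S-$ therefore takes the minimal resolution of $N$ to a minimal free resolution over $A$ with Betti table $r\beta(N)$. The reverse inclusion of cones is Theorem \ref{thm.BS}.
\end{proof}

\begin{remark}\label{rem.EGH}
Let $E=k[\xi_1,\ldots,\xi_d]/(Q_1,\ldots,Q_d)$ be the dual of this algebra, and let $D$ be the division ring of fractions of $C$. The elements $\eta_j$ in Lemma \ref{lem.cramer} are a right $D$-basis for $E_1\otimes D$, so their square-free products span $E\otimes D$. For a graded ideal $I$ of $E$, the module $(E/I)\otimes D$ is thus cyclic over the exterior algebra on the $\eta_j$ with coefficients in $D^{\rm op}$. Taking leading monomials, as in Theorem \ref{thm.Mac}, shows that $E/I$ has the Hilbert function of a quotient of $k[\xi_1,\ldots,\xi_d]/(\xi_1^2,\ldots,\xi_d^2)$. This is the Artinian case of the Eisenbud-Green-Harris conjecture for quadrics.
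\end{remark}

\end{document}
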